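\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The slowest arrangement of patches for Fisher-KPP fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the speeds of Fisher-KPP fronts in one-dimensional habitats made of the same patches in different orders. For two symmetric patch types used in a given proportion, no arrangement, whether periodic, random or neither, is slower than the Sturmian one, in which the patches are spread as evenly as possible. Under a non-degeneracy condition, every other stationary ergodic arrangement is strictly faster. We deduce that bounded i.i.d.\ growth rates with non-negative skewness give a strictly larger speed than the alternating habitat with the same mean and variance, for every amplitude and every patch length. This proves a comparison that Marquis, Berestycki and Barthelemy observed numerically and left open.
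\end{abstract}

\section{Introduction}

The subject of this article is the equation
\begin{equation}\label{KPP}\tag{F-KPP}
\begin{aligned}
u_t&=(d(x)u_x)_x+f(x,u),\qquad t>0,\ x\in\R,\\
u(0,\cdot)&=u_0,
\end{aligned}
\end{equation}
where $f$ is of KPP type with growth rate $r(x)=f_u(x,0)$. The coefficients $d$ and $r$ are obtained by placing patches side by side. We ask how the speed of invasion depends on the order of the patches.

For constant coefficients the front travels at speed $2\sqrt{dr}$, see \cite{Fis,KPP}. Shigesada, Kawasaki and Teramoto \cite{SKT} studied the model in which a favourable and an unfavourable patch alternate. G\"artner and Freidlin \cite{GF} showed that a speed exists in periodic and in stationary ergodic media. Their formula involves a Lyapunov exponent that is rarely explicit, so it does not by itself say which of two media is faster.

Marquis, Berestycki and Barthelemy \cite{MBB} recently compared two such media numerically. In both, $d\equiv1$ and $r=1\pm\sigma$ on consecutive intervals of length $\ell$. The signs alternate in the first medium and are random in the second. They found the random medium to be the faster one. Their closing questions (5) and (3) ask for a rigorous proof of this comparison and for the size of the difference.

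The comparison is a special case of a design problem. Given two kinds of patches and the proportion in which they are to be used, which order slows the invasion most? We solve this problem for symmetric patches.

\section{Model and results}\label{sec:model}

A \emph{patch} $X$ consists of a length $\ell_X>0$ and two bounded measurable functions $d_X,r_X$ on $(0,\ell_X)$, with $d_X$ bounded away from zero. The growth rate $r_X$ may be negative. A \emph{habitat} is a sequence $\omega=(\omega_n)_{n\ge1}$ of patches. Placing them from left to right, starting at the origin, defines $d$ and $r$ on $(0,\infty)$. We write $x_n$ for the right end of the $n$-th patch. On $(-\infty,0)$ the coefficients are arbitrary, subject to bounds of the same kind.

The patches come from one of two alphabets: either a pair $\{A,B\}$, or the family of patches with a common length $\ell$, with $d\equiv1$ and with a constant growth rate in a given compact interval. A \emph{word} is a finite sequence of patches, and we identify it with the interval it occupies. The following conditions hold throughout.
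\begin{itemize}
\item The function $f$ is measurable in $x$ and Lipschitz in $u$, uniformly in $x$. Moreover $f(x,1)\le0$, and for some $K>0$,
\begin{equation}\label{NL}\tag{NL}
r(x)u-Ku^2\le f(x,u)\le r(x)u,\qquad u\in[0,1].
\end{equation}
Examples are $r(x)u(1-u)$ with $r\ge0$, and $u(r(x)-Ku)$ with $K\ge\sup r$.
\item The initial condition is measurable, is not almost everywhere zero, and satisfies
\begin{equation}\tag{INI}
0\le u_0\le\mathbf 1_{(-\infty,0]}.
\end{equation}
\end{itemize}
Then \eqref{KPP} has a unique weak solution with values in $[0,1]$, which is continuous and positive for $t>0$. Its \emph{front} at level $\theta>0$ is
\[
F_\theta(t):=\sup\big(\{0\}\cup\{x\ge0:u(t,x)\ge\theta\}\big).
\]

Let $\mathcal L\phi=(d\phi')'+r\phi$. For a bounded interval or a word $I$, let $\lambda(I)$ be the largest Dirichlet eigenvalue of $\mathcal L$ on $I$. For a stationary law $\nu$ on habitats, set
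\[
\lambda(\nu):=\sup_n\ \operatorname*{ess\,sup}_\nu\ \lambda(\omega_1\cdots\omega_n).
\]
If $\nu$ is ergodic and $\lambda(\nu)>0$, then for all small $\theta$ the ratio $F_\theta(t)/t$ converges almost surely to a constant $c(\nu)\in(0,\infty)$, which depends on $f$ only through $r$. See Proposition~\ref{prop:speed}.

\begin{definition}
Let $p\in(0,1)$. A habitat $\omega\in\{A,B\}^\N$ has \emph{frequency} $p$ if the proportion of $A$'s in $\omega_1\cdots\omega_n$ tends to $p$. It is \emph{Sturmian} with frequency $p$ if, for some $\varphi\in[0,1)$,
\[
\omega_n=A\quad\Longleftrightarrow\quad\lfloor np+\varphi\rfloor-\lfloor(n-1)p+\varphi\rfloor=1 .
\]
We write $\nu_p$ for the law of this habitat when $\varphi$ is uniform, and put $\lambda_p=\lambda(\nu_p)$ and $c_p=c(\nu_p)$.
\end{definition}

Sturmian habitats are periodic if $p$ is rational and quasi-periodic otherwise. For $p=1/2$ the two patches alternate. We impose two conditions on $A$, $B$ and $p$.
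\begin{itemize}
\item The patches are \emph{symmetric}: for $X\in\{A,B\}$,
\begin{equation}\label{SYM}\tag{SYM}
d_X(\ell_X-x)=d_X(x)\quad\text{and}\quad r_X(\ell_X-x)=r_X(x).
\end{equation}
\item The population \emph{persists} in the Sturmian habitat:
\begin{equation}\label{PER}\tag{PER}
\lambda_p>0.
\end{equation}
\end{itemize}
Testing $\mathcal L$ with slowly varying functions shows that $\lambda_p$ is at least the spatial mean of $r$. So \eqref{PER} holds whenever this mean is positive.

Our first result requires no stationarity or recurrence of the competing habitat.

\begin{theorem}\label{thm:main}
Assume \eqref{SYM} and \eqref{PER}, and let $0<\theta\le\lambda_p/(4K)$.
\begin{enumerate}
\item In every Sturmian habitat with frequency $p$, $\lim_{t\to\infty}F_\theta(t)/t=c_p$.
\item In every habitat with frequency $p$, $\liminf_{t\to\infty}F_\theta(t)/t\ge c_p$.
\end{enumerate}
\end{theorem}

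A strict inequality needs the two patches to be different in a suitable sense. Let $M_\gamma(X)$ be the transfer matrix of the equation $\mathcal L\phi=\gamma\phi$ across $X$, see Section~\ref{sec:transfer}. The condition is
\begin{equation}\label{NC}\tag{NC}
M_\gamma(A)M_\gamma(B)\ne M_\gamma(B)M_\gamma(A)\qquad\text{for all }\gamma\ge\lambda_p .
\end{equation}
For patches with constant coefficients it reads $d_A(\gamma-r_A)\ne d_B(\gamma-r_B)$. In particular it holds if $d_A=d_B$ and $r_A\ne r_B$, whatever the lengths.

\begin{theorem}\label{thm:strict}
Assume \eqref{SYM}, \eqref{PER} and \eqref{NC}. Let $\nu\ne\nu_p$ be a stationary ergodic law on $\{A,B\}^\N$ with $\nu(\omega_1=A)=p$. Then $\lambda(\nu)\ge\lambda_p$ and $c(\nu)>c_p$.
\end{theorem}

This covers i.i.d.\ and ergodic Markov arrangements, and every periodic arrangement other than the Sturmian one. With $p=1/2$ it gives the comparison of \cite{MBB}. That comparison extends to growth rates with more than two values.

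\begin{theorem}\label{thm:iid}
Let $\ell,\bar r>0$, and let $(\xi_n)$ be bounded i.i.d.\ random variables with
\[
\E\xi_1=0,\qquad\E\xi_1^2=\sigma^2>0,\qquad\E\xi_1^3\ge0 .
\]
Consider patches of length $\ell$ with $d\equiv1$. The habitat with growth rates $\bar r+\xi_n$ has a strictly larger speed than the habitat with growth rates $\bar r+(-1)^n\sigma$.
\end{theorem}

For weak disorder the difference can be computed.

\begin{proposition}\label{prop:weak}
Let $(\xi_n)$ be bounded, centred, stationary and ergodic. Consider patches of length $\ell$ with $d\equiv1$ and growth rates $1+\sigma\xi_n$. As $\sigma\to0$, the speed is
\[
2+\alpha\sigma^2+o(\sigma^2),\qquad\alpha=\frac12\int_0^\infty\Gamma(s)e^{-2s}\dd s,
\]
where $\Gamma$ interpolates the values $\Gamma(j\ell)=\E[\xi_1\xi_{1+j}]$ linearly. For i.i.d.\ variables of variance one and for alternating signs, respectively,
\[
\alpha_{\rm iid}=\frac14\Big(1-\frac{1-e^{-2\ell}}{2\ell}\Big),\qquad
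\alpha_{\rm alt}=\frac14\Big(1-\frac{\tanh\ell}{\ell}\Big).
\]
Thus $\alpha_{\rm iid}-\alpha_{\rm alt}=(1-e^{-2\ell})\tanh(\ell)/(8\ell)$.
\end{proposition}

\begin{remark}
Suppose that $d\equiv1$, $f=r(x)u(1-u)$ and $\inf r>0$. Once $u$ exceeds a fixed small level at a point, it exceeds any given level $\theta<1$ there after a bounded time. This follows from parabolic regularity and the hair-trigger effect \cite{AW} for the rate $\inf r$. In this case the results hold at all levels $\theta\in(0,1)$.
\end{remark}

\subsection{Discussion and previous results}

Earlier comparison results say that heterogeneity and aggregation of the growth rate accelerate a front. A periodic growth rate is faster than its average \cite{BHR}. Nadin \cite{Nad10} proved that its symmetric decreasing rearrangement is faster still, and that the speed increases with the period. In \cite{Nad15} he obtained the comparison with the average, and the monotonicity under dilation, in stationary ergodic media. El Smaily, Hamel and Roques \cite{EHR} showed that splitting the favourable patch of a period in two lowers the speed. Ito \cite{Ito} found the slowest periodic growth rate with a given mean when its shape is not constrained. None of these results compares a random and a periodic order of the same patches.

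Sturmian sequences solve many optimization problems, for instance in queueing \cite{Haj}. The closest results concern the maximal growth of products of two $2\times2$ matrices, see \cite{BM,HMST,MS}. Laskawiec \cite{Las} treats all co-parallel pairs of hyperbolic matrices, and Gao \cite{Gao} shows that the maximizing measure is Sturmian for a class that he calls balanced pairs. When both of our transfer matrices are hyperbolic with positive trace and do not commute, they form a co-parallel pair. In that range of $\gamma$, we do not claim Sturmian optimality for matrix products as new.

That range does not suffice here. If $A$ is short and very favourable, the value of $\gamma$ that determines the speed lies below $r_A$, and $M_\gamma(A)$ is elliptic. One then has to optimize over those words on which $\gamma-\mathcal L$ is positive, a set that depends on $\gamma$. To our knowledge the cited results do not cover this case, and we do not use them. Moreover, the formula of \cite{GF} is not available for the arbitrary habitats in Theorem~\ref{thm:main}(b).

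Our argument compares a word with its mirror images. Reflecting a block of patches changes a certain determinant by a product of two explicit factors. If no reflection increases the determinant, then the patch to the right of a junction is determined by whether a logarithmic derivative lies above or below a threshold. Such a rule can only generate evenly spread words. The idea of reversing blocks to maximize a determinant goes back to the study of continuants, see Ramharter \cite{Ram}. To pass from determinants to fronts we use the representation of one-dimensional passage times as sums of independent exponential variables, see Kent \cite{Ken}.

Proposition~\ref{prop:weak} is a weak-disorder expansion of a classical kind \cite{PF}. For $\ell=0.1$, the mesh size in \cite{MBB}, it gives $\alpha_{\rm iid}\approx0.0234$. The value fitted there, for a discretized equation at finite $\sigma$, is $0.0243$. Appendix~\ref{app:sharp} shows that neither \eqref{SYM} nor the sign condition on the third moment can be dropped.

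\bigskip\noindent\emph{Open questions:}
\begin{enumerate}[(i)]
\item Which arrangement of three or more patch types is slowest?
\item Is an i.i.d.\ arrangement of two types of squares in the plane faster than the chessboard in every direction?
\end{enumerate}

\noindent\emph{Organization of the article:} Section~\ref{sec:prelim} introduces transfer matrices and balanced words. Section~\ref{sec:front} relates them to the front. Section~\ref{sec:sturm} develops the reflection argument and proves Theorems~\ref{thm:main} and~\ref{thm:strict}. Theorem~\ref{thm:iid} and Proposition~\ref{prop:weak} are proved in Section~\ref{sec:iid}.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Transfer matrices}\label{sec:transfer}

For $I=(x,y)$, let $M_\gamma(I)\in SL_2(\R)$ be the matrix that maps $(\phi,d\phi')(x)$ to $(\phi,d\phi')(y)$ for all solutions of $\mathcal L\phi=\gamma\phi$. Let $W_\gamma(I)$ be its upper right entry. We call $I$ \emph{admissible} at $\gamma$ if $\gamma>\lambda(I)$. Then $W_\gamma(I)>0$, and subintervals of $I$ are admissible too. Dropping $\gamma$ from the notation, we set
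\[
L(I)=\frac{M_{11}(I)}{W(I)},\qquad R(I)=\frac{M_{22}(I)}{W(I)},\qquad b(I)=\frac1{W(I)} .
\]
Integration by parts shows that the minimum of
\[
Q(\phi)=\int_I\big(d\,(\phi')^2+(\gamma-r)\phi^2\big),
\]
over functions with boundary values $\phi_-$ and $\phi_+$, equals $L\phi_-^2-2b\,\phi_-\phi_++R\phi_+^2$. Hence reflecting $I$ exchanges $L$ and $R$ and preserves $W$.

Let $Y$ be the diffusion with generator $\phi\mapsto(d\phi')'$. We write $P_x$ and $E_x$ for its law and expectation, and $H_y$ for its hitting time of $y$. Let $\ell_0$ be the length of the shortest patch. The next lemma is standard, and a proof is given in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item The function $\gamma\mapsto W_\gamma(I)$ is entire, and $|W_\gamma(I)|\le\exp\{C(1+\sqrt{|\gamma|})|I|\}$. If $\lambda_1>\lambda_2>\cdots$ are the Dirichlet eigenvalues on $I$ and $\gamma>\lambda_1$, then
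\begin{equation}\label{eq:had}
W_{\gamma+z}(I)=W_\gamma(I)\prod_{j\ge1}\Big(1+\frac z{\gamma-\lambda_j}\Big).
\end{equation}
In particular, $W_\gamma(I)$ is increasing in $\gamma>\lambda(I)$.
\item If $\gamma\ge\|r\|_\infty+1$ and $|I|\ge\ell_0$, then $W_\gamma(I)\ge ce^{c|I|}$.
\item If $(x,z)$ is admissible and $x+\ell_0\le y\le z-\ell_0$, then
\[
c\min\{1,\gamma-\lambda(x,z)\}\le\frac{W_\gamma(x,z)}{W_\gamma(x,y)W_\gamma(y,z)}=R(x,y)+L(y,z)\le C,
\]
with constants that are locally uniform in $\gamma$.
\item If $(x,z)$ is admissible and $x<y<z$, then
\[
E_y\Big[e^{\int_0^{H_x}(r(Y_s)-\gamma)\dd s};\,H_x<H_z\Big]=\frac{W_\gamma(y,z)}{W_\gamma(x,z)} .
\]
\end{enumerate}
\end{lemma}

\subsection{Growth rates}

Let $\nu$ be stationary and $\gamma\ge\lambda(\nu)$. Since $\lambda(I)$ is strictly increasing in $I$, the words $\omega_1\cdots\omega_n$ are almost surely admissible. By Lemma~\ref{lem:W}(c), $\ln W_\gamma+C$ is subadditive. We may therefore define
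\[
\mu_\nu(\gamma):=\lim_{n\to\infty}\frac1n\E_\nu\ln W_\gamma(\omega_1\cdots\omega_n)
=\inf_n\frac1n\big(\E_\nu\ln W_\gamma(\omega_1\cdots\omega_n)+C\big)\in[-\infty,\infty).
\]
This function is non-decreasing and, by the second formula, upper semicontinuous. If $\lambda(\nu)>0$, then Lemma~\ref{lem:W}(a) and (b) show that
\begin{equation}\label{eq:T}
T(\nu):=\max_{\gamma\ge\lambda(\nu)}\frac{\mu_\nu(\gamma)}\gamma
\end{equation}
is attained and lies in $(0,\infty)$. It will turn out to be the time that the front needs per patch. We abbreviate $\mu_p=\mu_{\nu_p}$ and $T_p=T(\nu_p)$.

Consider words $w^n$ of length $n+o(n)$, where $n$ runs through an infinite set. We call them \emph{generic} for $\nu$ if, for each $N$, the empirical distribution of the factors of length $N$ of $w^n$ converges weakly to the law of $\omega_1\cdots\omega_N$. A factor is a block of consecutive letters.

\begin{lemma}\label{lem:generic}
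Let $(w^n)$ be generic for $\nu$.
\begin{enumerate}
\item $\liminf_n\lambda(w^n)\ge\lambda(\nu)$.
\item If all $w^n$ are admissible at $\gamma$, then $\limsup_n\frac1n\ln W_\gamma(w^n)\le\mu_\nu(\gamma)$.
\item If $\gamma>\sup_n\lambda(w^n)$, then $\frac1n\ln W_\gamma(w^n)\to\mu_\nu(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\lambda$ is continuous in the letters and increasing under inclusion. For (b), cut $w^n$ into blocks of length $N$, apply the upper bound in Lemma~\ref{lem:W}(c), and average over the $N$ possible offsets. On words of length $N$, the function $\ln\max\{W_\gamma,0\}$ is upper semicontinuous and bounded above. Hence the upper limit is at most $(\E_\nu\ln W_\gamma(\omega_1\cdots\omega_N)+C)/N$, and we let $N\to\infty$.

For (c), use the lower bound in Lemma~\ref{lem:W}(c) in the same way. All blocks then lie in a compact set on which $\ln W_\gamma$ is continuous.
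\end{proof}

\subsection{Balanced words}

A finite or infinite word over $\{A,B\}$ is \emph{balanced} if the numbers of $A$'s in any two factors of equal length differ by at most one. Sturmian habitats are balanced, and each of their factors has positive $\nu_p$-probability. We need two classical facts.
\begin{enumerate}[(B1)]
\item A word that is not balanced has factors $AyA$ and $ByB$ for some, possibly empty, word $y$. See \cite[Proposition~2.1.3]{Lot}.
\item The recurrent balanced sequences with frequency $p$ carry exactly one stationary law, namely $\nu_p$. See \cite{MH,Lot}, or the summary in \cite[Theorem~2.1]{MS}.
\end{enumerate}
It follows that balanced words $w^n$ of length $n+o(n)$, whose proportion of $A$'s tends to $p$, are generic for $\nu_p$. Indeed, let $\nu$ be a limit point of their empirical distributions. It is stationary. Under $\nu$, the number of $A$'s among $N$ consecutive letters has mean $Np$ and takes at most two consecutive values. So almost every sequence is recurrent, balanced and of frequency $p$, and (B2) applies.

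\section{The speed of the front}\label{sec:front}

In this section we express the speed in terms of $W$. For a habitat $\omega$ we write
\[
w^{j,n}=\omega_{jn+1}\cdots\omega_{(j+1)n},\qquad j\ge0,\ n\ge1 .
\]

\subsection{A lower bound in arbitrary habitats}

\begin{proposition}\label{prop:lower}
Let $\omega$ be a habitat with $x_n/n\to\bar\ell$. Suppose that $\lambda_*,T>0$ are such that for each $j\ge0$:
\begin{enumerate}[(i)]
\item $\liminf_n\lambda(w^{j,n})\ge\lambda_*$;
\item for each $\gamma>\lambda_*$, we have $\ln W_\gamma(w^{j,n})\le(\gamma T+o(1))n$ along those $n$ for which $w^{j,n}$ is admissible at $\gamma$.
\end{enumerate}
Then $\liminf_{t\to\infty}F_\theta(t)/t\ge\bar\ell/T$ for $0<\theta\le\lambda_*/(4K)$.
\end{proposition}

The proof uses an elementary estimate, which is verified in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:exp}
For $\delta\in(0,1/3)$ there is $c_\delta>0$ with the following property. If $S$ is a countable sum of independent exponential variables and $\E S=s<\infty$, then $\Prob(|S-s|\le\delta s)\ge c_\delta$.
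\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Note that $K\ge\sup r\ge\lambda_*$, since $f(x,1)\le0$. In particular $\theta<1$. We begin with two simple bounds. The first is
\begin{equation}\label{eq:spread}
u(t,y)\ge\eta\ \text{ for all }t\ge t_0\quad\Longrightarrow\quad
u(t,x)\ge c\eta\ \text{ for }t\ge t_0+1,\ |x-y|\le1 .
\end{equation}
It follows from the Feynman--Kac formula and $f\ge-Cu$. We use here that $P_x(H_y\le1)\ge c$, because $Y$ in its natural scale is a Brownian motion run at a rate bounded above and below.

For the second bound, let $\lambda(I)\ge\lambda_*/2$, and let $\phi$ be the principal eigenfunction on $I$ with maximum one. By \eqref{NL}, $\min\{\eta e^{\lambda_*t/4},\theta\}\phi$ is a subsolution. Thus
\begin{equation}\label{eq:grow}
u(t_0,\cdot)\ge\eta\ \text{ on }I\quad\Longrightarrow\quad
u(t,\cdot)\ge\theta\phi\ \text{ on }I\text{ for }t\ge t_0+\tfrac4{\lambda_*}\ln\tfrac1\eta .
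\end{equation}
By (i) such an interval exists. Since $u(1,\cdot)$ is positive, \eqref{eq:grow} and \eqref{eq:spread} show that $u(t,0)$ is bounded away from zero for large $t$.

\emph{Step 1: a bound uniform in $\gamma$.} Fix $\delta\in(0,1/3)$ and $J\in\N$, and put $T'=(1+\delta)T$. For large $n$ and all $j\le J$ we have $\lambda(w^{j,n})\ge\lambda_*/2$ and
\begin{equation}\label{eq:unif}
\ln W_\gamma(w^{j,n})\le\gamma T'n\qquad\text{for all }\gamma>\lambda(w^{j,n}).
\end{equation}
Indeed, suppose that $\gamma_n$ violates \eqref{eq:unif} for infinitely many $n$. The $\gamma_n$ are bounded by Lemma~\ref{lem:W}(a), so a subsequence converges to some $\gamma\ge\lambda_*$. Along it, $W_{\gamma_n}\le W_{\gamma+\varepsilon}$ eventually. For small $\varepsilon>0$ this contradicts (ii).

\emph{Step 2: crossing a block in the linear equation.} For an interval $I$ and $\gamma>\lambda(I)$, let $S_\gamma$ be a sum of independent exponential variables with means $1/(\gamma-\lambda_j)$. By \eqref{eq:had}, the measure
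\[
\pi_I(\mathrm dt)=W_\gamma(I)^{-1}e^{\gamma t}\,\Prob(S_\gamma\in\mathrm dt)
\]
has Laplace transform $1/W_{\gamma'}(I)$ at every $\gamma'\ge\gamma$. Hence it does not depend on $\gamma$.

Now let $I=(x^-,x^+)$ be the interval occupied by $w^{j,n}$. Put
\[
s=\frac{1+\delta}{1-\delta}T'n,\qquad t_n=(1+\delta)s=\frac{(1+\delta)^3}{1-\delta}Tn\le4Tn .
\]
As $\gamma$ increases from $\lambda(I)$ to $\infty$, the mean $\E S_\gamma$ decreases continuously from $\infty$ to $0$. Choose $\gamma$ with $\E S_\gamma=s$. Lemma~\ref{lem:exp} and \eqref{eq:unif} give
\begin{equation}\label{eq:pi}
\pi_I[0,t_n]\ge c_\delta\,e^{\gamma(1-\delta)s-\gamma T'n}\ge c_\delta\,e^{\delta\lambda_*Tn/2}.
\end{equation}

The solution of $V_t=\mathcal LV$ on $I$ with zero initial condition, and with boundary values $1$ at $x^-$ and $0$ at $x^+$, is
\[
V(t,x)=E_x\Big[e^{\int_0^{H_{x^-}}r(Y_s)\dd s};\,H_{x^-}\le t\wedge H_{x^+}\Big]\le e^{\|r\|_\infty t}.
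\]
Fix $\rho\in(0,1]$ so small that every interval $I'$ of length $\rho$ has $\lambda(I')<0$ and $W_0(I')\ge c$. Let $y=x^+-\rho$. By Lemma~\ref{lem:W}(d) and uniqueness of Laplace transforms, $\pi_I$ is the convolution of $V(\mathrm dt,y)$ with $\pi_{(y,x^+)}$. The latter measure has total mass $1/W_0(y,x^+)\le C$. So \eqref{eq:pi} yields
\begin{equation}\label{eq:V}
V(t_n,y)\ge c\,c_\delta\,e^{\delta\lambda_*Tn/2}.
\end{equation}

\emph{Step 3: crossing a block in the nonlinear equation.} Let $\eta_n=e^{-(4T\|r\|_\infty+1)n}$ and
\[
\underline u(t,x)=\eta_ne^{-t/t_n}V(t,x),\qquad 0\le t\le t_n .
\]
For large $n$ we have $\underline u\le e^{-n}\le1/(Kt_n)$, so $\underline u$ is a subsolution on $I$ by \eqref{NL}. Suppose that $u(t,x^-)\ge\eta_n$ for all $t\ge t_0$. We can then start $\underline u$ below $u$ at any time after $t_0$. By \eqref{eq:V} and \eqref{eq:spread}, for large $n$,
\[
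u(t,x^+)\ge\eta_n\qquad\text{for all }t\ge t_0+t_n+1 .
\]

The hypothesis of this step holds at $x^-=0$, with some $t_0$ independent of $n$. Applying the step $J$ times gives $u(t,x_{Jn})\ge\eta_n$ for $t\ge t_0+J(t_n+1)$. By \eqref{eq:spread}, after a further time $Cn$ we have $u\ge e^{-Cn}$ on all of $w^{J,n}$. Then \eqref{eq:grow} shows that
\[
F_\theta(t)\ge x_{Jn}\qquad\text{for all }t\ge t_0+J(t_n+1)+Cn,
\]
where $C$ does not depend on $J$. This holds for all large $n$, so
\[
\liminf_{t\to\infty}\frac{F_\theta(t)}t\ge\frac{J\bar\ell}{J(1+\delta)^3(1-\delta)^{-1}T+C}.
\]
Let $J\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Ergodic habitats}

The next statement is the formula of G\"artner and Freidlin \cite{GF}, see also \cite{BN}. We prove it because our coefficients are discontinuous and $r$ may change sign.

\begin{proposition}\label{prop:speed}
Let $\nu$ be stationary and ergodic, with $\lambda(\nu)>0$ and mean patch length $\bar\ell$. Let $0<\theta\le\lambda(\nu)/(4K)$. For $\nu$-almost every habitat,
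\[
\lim_{t\to\infty}\frac{F_\theta(t)}t=c(\nu):=\frac{\bar\ell}{T(\nu)} .
\]
If $\nu=\nu_p$, this holds for every Sturmian habitat with frequency $p$.
\end{proposition}

\begin{proof}
In both cases, $\lambda(\omega_1\cdots\omega_n)\le\lambda(\nu)$ for all $n$, and $(w^{j,n})_n$ is generic for $\nu$ for each $j$. The lower bound follows from Lemma~\ref{lem:generic} and Proposition~\ref{prop:lower}.

For the upper bound let $\gamma>\lambda(\nu)$ and $x\ge\ell_0$. The Feynman--Kac formula, $f\le ru$ and Lemma~\ref{lem:W}(d), (c) give
\[
u(t,x)\le E_x\Big[e^{\int_0^{H_0}r(Y_s)\dd s};H_0\le t\Big]
\le e^{\gamma t}\lim_{z\to\infty}\frac{W_\gamma(x,z)}{W_\gamma(0,z)}\le\frac{Ce^{\gamma t}}{W_\gamma(0,x)} .
\]
For $x_{n-1}<x\le x_n$, Lemma~\ref{lem:W} gives $W_\gamma(0,x)\ge cW_\gamma(0,x_{n+1})$. By Lemma~\ref{lem:generic}(c), the right-hand side equals $e^{(\mu_\nu(\gamma)+o(1))n}$. Hence $\limsup_tF_\theta(t)/t\le\gamma\bar\ell/\mu_\nu(\gamma)$ whenever $\mu_\nu(\gamma)>0$. Since $\mu_\nu$ is non-decreasing, the maximum in \eqref{eq:T} is also the supremum over $\gamma>\lambda(\nu)$.
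\end{proof}

\section{Optimality of the Sturmian habitat}\label{sec:sturm}

In this section the alphabet is $\{A,B\}$, and \eqref{SYM} holds. Consider words $w^n$ of length $n$, where $n$ runs through an infinite set. We call them \emph{$p$-regular} if, for each $s\in[0,1]$, the first $\lfloor sn\rfloor$ letters of $w^n$ include $spn+o(n)$ letters $A$.

\begin{proposition}\label{prop:extremal}
Let $p\in(0,1)$, and let $(w^n)$ be $p$-regular and admissible at $\gamma$. Then
\[
\gamma\ge\lambda_p\qquad\text{and}\qquad\limsup_n\frac1n\ln W_\gamma(w^n)\le\mu_p(\gamma).
\]
\end{proposition}

This is the main estimate of the article. We first deduce Theorem~\ref{thm:main} from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is contained in Proposition~\ref{prop:speed}. In a habitat with frequency $p$, we have $x_n/n\to p\ell_A+(1-p)\ell_B$, and $(w^{j,n})_n$ is $p$-regular for each $j$. The two conclusions of Proposition~\ref{prop:extremal}, applied along subsequences, give conditions (i) and (ii) of Proposition~\ref{prop:lower} with $\lambda_*=\lambda_p$ and $T=T_p$. This proves (b).
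\end{proof}

\subsection{Slopes}

Fix $\gamma$ at which both letters are admissible. For $X\in\{A,B\}$, symmetry gives $L(X)=R(X)=:a_X$. With $b_X=b(X)$ and $\kappa_X=a_X^2-b_X^2$,
\[
M(X)=\frac1{b_X}\begin{pmatrix}a_X&1\\ \kappa_X&a_X\end{pmatrix}.
\]
So $M(A)$ and $M(B)$ commute if and only if $\kappa_A=\kappa_B$. For constant coefficients, $\kappa_X=d_X(\gamma-r_X)$. The matrix $M(X)$ acts on the slope $m=d\phi'/\phi$ through the strictly increasing map
\begin{equation}\label{eq:g}
g_X(m)=a_X-\frac{b_X^2}{a_X+m}=m+\frac{\kappa_X-m^2}{a_X+m},\qquad m>-a_X .
\end{equation}

Let $v=v_1\cdots v_n$ be a word, with junctions numbered $0,\dots,n$, and let $m,h\in\R$. Let $\mathbf H$ be the symmetric tridiagonal matrix with diagonal
\[
m+a_{v_1},\quad a_{v_1}+a_{v_2},\quad\dots,\quad a_{v_{n-1}}+a_{v_n},\quad a_{v_n}+h
\]
and off-diagonal entries $-b_{v_1},\dots,-b_{v_n}$. It is obtained by minimizing $Q(\phi)+m\phi_-^2+h\phi_+^2$ inside each patch. We call the triple $(m,v,h)$ \emph{admissible} if $\mathbf H$ is positive definite, and we set
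\[
Z(m,v,h)=\frac{\det\mathbf H}{b_{v_1}\cdots b_{v_n}}=(h,1)\,M(v)\begin{pmatrix}1\\m\end{pmatrix}.
\]
Increasing $m$ or $h$ preserves admissibility and increases $Z$. The \emph{slopes} of an admissible triple are
\[
m_0=m,\quad m_i=g_{v_i}(m_{i-1}),\qquad h_n=h,\quad h_{i-1}=g_{v_i}(h_i).
\]
Gaussian elimination in $\mathbf H$ shows that they are well defined and gives the following facts.
\begin{enumerate}[(E1)]
\item The Schur complement at junction $i$ is $m_i+h_i$, which is therefore positive.
\item Let $i<j$ and $y=v_{i+1}\cdots v_j$. Then $y$ is admissible. With $L,R,b$ evaluated at $y$, the Schur complement at junctions $i$ and $j$ is the positive definite matrix
\begin{equation}\label{eq:two}
\begin{pmatrix}m_i+L&-b\\-b&h_j+R\end{pmatrix}.
\end{equation}
Its determinant is $Z(m_i,y,h_j)/W(y)$, and
\begin{equation}\label{eq:across}
m_j=R-\frac{b^2}{m_i+L},\qquad h_i=L-\frac{b^2}{h_j+R}.
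\end{equation}
\item If $y$ is replaced by a word $y'$ such that $(m_i,y',h_j)$ is admissible, the whole triple stays admissible. The value of $Z$ is multiplied by $Z(m_i,y',h_j)/Z(m_i,y,h_j)$.
\item A word $w=w'vw''$ with non-empty parts is admissible if and only if $w'$, $w''$ and the triple $(R(w'),v,L(w''))$ are. In that case
\[
W(w)=W(w')\,W(w'')\,Z(R(w'),v,L(w'')).
\]
\end{enumerate}
In line with (E4), the slopes of an admissible word $w$ of length $n$ are $m_i=R(w_1\cdots w_i)$ and $h_i=L(w_{i+1}\cdots w_n)$ for $0<i<n$. They follow the same recursions and satisfy $-a_{w_{i+1}}<m_i\le a_{w_i}$.

The two letters play symmetric roles. So if $\kappa_A\ne\kappa_B$, we may name them such that $\kappa_A<\kappa_B$. We will work under the condition
\begin{equation}\label{eq:H}
\kappa_A<\kappa_B\qquad\text{and}\qquad a_B>b_B,
\end{equation}
and with the interval
\[
\mathcal J=[k_-,k],\qquad k=\sqrt{\kappa_B},\qquad
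k_-=\begin{cases}\sqrt{\kappa_A}&\text{if }a_A\ge b_A,\\-k&\text{otherwise.}\end{cases}
\]
The second case includes elliptic $M(A)$. The next two lemmas show that \eqref{eq:H} is no restriction for long words, and describe how slopes move in $\mathcal J$.

\begin{lemma}\label{lem:enter}
Let $\kappa_A<\kappa_B$. There is $N_1$ with the following property. If $w=w'w''$ is admissible and both $w'$ and $w''$ contain each letter at least $N_1$ times, then \eqref{eq:H} holds and $R(w'),L(w'')\in\mathcal J$.
\end{lemma}

\begin{proof}
All slopes of $w$ lie in $[-a^*,a^*]$, where $a^*=1+\max\{|a_A|,|a_B|\}$. By \eqref{eq:g}, if $m_i^2\ge\kappa_B$ then $m_{i+1}\le m_i$. If in addition $w_{i+1}=A$, the decrease is at least $(\kappa_B-\kappa_A)/(2a^*)$. Let $q$ be the length of $w'$. For $N_1$ large there are therefore $i\le q\le i'$ with $m_i^2<\kappa_B$ and $m_{i'}^2<\kappa_B$. In particular $\kappa_B>0$.

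A slope that is at most $-k$ remains so, hence $m_t>-k$ for all $t\le q$. Taking $t\le q$ with $w_t=B$ gives $a_B\ge m_t>-k$. Since $a_B^2=k^2+b_B^2$, it follows that $a_B>b_B$.

The maps $g_X$ are increasing and $g_X(k)\le k$, so $m_i<k$ implies $m_q\le k$. If $a_A\ge b_A$, then $m_1=a_{w_1}>k_-$ and $g_X(k_-)\ge k_-$ for both letters, so $m_q\ge k_-$. Thus $R(w')=m_q\in\mathcal J$. Reversing $w$ gives the claim for $L(w'')$.
\end{proof}

\begin{lemma}\label{lem:mono}
Assume \eqref{eq:H}, and let $(m,v,h)$ be admissible with $m,h\in\mathcal J$. Then all slopes lie in $\mathcal J$. Moreover, $m_i\le m_{i-1}$ if $v_i=A$, and $m_i\ge m_{i-1}$ if $v_i=B$.
\end{lemma}

\begin{proof}
As in the previous proof, all slopes are at most $k$, and they are at least $k_-$ if $a_A\ge b_A$. By (E1), $m_i>-h_i\ge-k$, and likewise $h_i>-k$. So all slopes lie in $\mathcal J$, and the claim for $B$ follows from \eqref{eq:g}.

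For $v_i=A$ we need $m_{i-1}^2\ge\kappa_A$. If $|a_A|<b_A$, then $\kappa_A<0$. If $a_A\ge b_A$, then $m_{i-1}\ge\sqrt{\kappa_A}$. If $a_A\le-b_A$, then $m_{i-1}>-a_A>\sqrt{\kappa_A}$.
\end{proof}

\subsection{Reflections}

Consider an admissible triple and reverse the factor $y=v_{i+1}\cdots v_j$. By \eqref{SYM} this reflects the interval occupied by $y$, so it exchanges $L$ and $R$ and preserves $W(y)$. The trace of \eqref{eq:two} is unchanged, and its determinant increases by
\begin{equation}\label{eq:gain}
(m_i-h_j)\big(L(y)-R(y)\big).
\end{equation}
If \eqref{eq:gain} is non-negative, the new matrix is again positive definite. By (E3), the new triple is then admissible, and $Z$ increases strictly when \eqref{eq:gain} is positive. We call an admissible triple \emph{stable} if \eqref{eq:gain} is non-positive for all $i<j$.

We say that $i$ is an \emph{$AB$-site} if $v_{i+1}v_{i+2}=AB$, and define $BA$-sites in the same way. Note that
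\begin{equation}\label{eq:AB}
L(AB)-R(AB)=g_A(a_B)-g_B(a_A)=\frac{\kappa_A-\kappa_B}{a_A+a_B},
\end{equation}
and that $a_A+a_B>0$ if $AB$ is admissible.

\begin{lemma}\label{lem:stable}
Let $\kappa_A<\kappa_B$, and let $(m,v,h)$ be stable.
\begin{enumerate}
\item $(m_i-h_j)(m_j-h_i)\ge0$ for all $i,j$.
\item $m_i\ge h_{i+2}$ at every $AB$-site $i$, and $m_j\le h_{j+2}$ at every $BA$-site $j$.
\item $m_i\ge m_j$ for every $AB$-site $i$ and every $BA$-site $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may assume $i<j$. Put $\rho=b^2/((m_i+L)(h_j+R))$, which lies in $(0,1)$ by (E2). From \eqref{eq:across},
\[
m_j-h_i=\rho\,(m_i-h_j)-(1-\rho)(L-R).
\]
Multiplying by $m_i-h_j$ and using stability proves (a). Part (b) is stability for factors of length two, by \eqref{eq:AB}.

For (c), if $m_i\ge h_{j+2}$ then $m_i\ge m_j$ by (b). Otherwise (a), applied to the pair $i,j+2$, gives $m_{j+2}\le h_i$. Reading to the right from $j$, and to the left from $i+2$, one meets first $B$ and then $A$. The inequality therefore says
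\[
g_A(g_B(m_j))\le g_A(g_B(h_{i+2})).
\]
Hence $m_j\le h_{i+2}\le m_i$.
\end{proof}

A \emph{run} is a maximal block of equal letters. We call a word \emph{rough} if deleting its first and last runs leaves a word that is not balanced.

\begin{proposition}\label{prop:balanced}
Assume \eqref{eq:H}. If $(m,v,h)$ is stable and $m,h\in\mathcal J$, then $v$ is not rough.
\end{proposition}

\begin{proof}
We may assume that $v$ has at least three runs. Let $\tau$ be the minimum of $m_i$ over all $AB$-sites. By Lemma~\ref{lem:stable}(c), $m_j\le\tau$ at every $BA$-site.

Suppose that $v_{t+1}$ belongs neither to the first nor to the last run. Its run is entered and left through sites of the two kinds, and the slopes are monotone along it by Lemma~\ref{lem:mono}. Therefore
\begin{equation}\label{eq:threshold}
v_{t+1}=A\ \Longrightarrow\ \tau\le m_t\le g_B(\tau),\qquad
v_{t+1}=B\ \Longrightarrow\ g_A(\tau)\le m_t\le\tau .
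\end{equation}

Let $i$ be an $AB$-site with $m_i=\tau$, and evaluate $L,R,b$ at the word $AB$. By \eqref{eq:AB}, $L<R$. By Lemma~\ref{lem:stable}(b) and (E2),
\[
(\tau+L)(\tau+R)\ge(\tau+L)(h_{i+2}+R)>b^2 .
\]
The compositions of $g_A$ and $g_B$ are given by \eqref{eq:across}, for $AB$ and for its reversal. Hence
\begin{equation}\label{eq:gap}
g_B(g_A(\tau))-g_A(g_B(\tau))=(R-L)\Big(1-\frac{b^2}{(\tau+L)(\tau+R)}\Big)>0 .
\end{equation}

Now suppose that $v$ is rough. By (B1) it has factors $AyA$ and $ByB$ that avoid its first and last runs. Let them start at junctions $s$ and $t$, and let $q$ be the length of $y$. By \eqref{eq:threshold} and \eqref{eq:gap},
\[
m_{s+1}\le g_A(g_B(\tau))<g_B(g_A(\tau))\le m_{t+1}.
\]
Both slopes are then transported across the same word $y$ by strictly increasing maps. So $m_{s+1+q}<m_{t+1+q}$. But the next letters are $A$ and $B$ respectively, and \eqref{eq:threshold} gives $m_{s+1+q}\ge\tau\ge m_{t+1+q}$. This is a contradiction.
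\end{proof}

For the boundary values $m=h=k$, the first and last runs can be controlled as well.

\begin{lemma}\label{lem:ends}
Assume \eqref{eq:H}. For each $D\in\N$ there is $N$ with the following property. Let $(k,v,k)$ be stable, and suppose that $v$ contains at least two $A$'s and a factor $BA^qB$ with $0\le q\le D$. Then $v$ begins and ends with $A$, and all its runs of $A$'s have length at most $N$.
\end{lemma}

\begin{proof}
If $v$ begins with $B$, then its first $BA$-site $j$ has $m_j=k$, because $g_B(k)=k$. So $h_{j+2}\ge k$ by Lemma~\ref{lem:stable}(b). But there is another $A$ to the right of junction $j+2$, and $g_A(k)<k$, which forces $h_{j+2}<k$. Thus $v$ begins with $A$. By symmetry it also ends with $A$.

If $a_A<b_A$, test $\mathbf H$ with the indicator of the inner junctions of a run $A^s$. This gives $(s-1)a_A>(s-2)b_A$, which bounds $s$.

If $a_A\ge b_A$, then $g_A^s(k)\downarrow k_-$ as $s\to\infty$, while $\beta:=g_A^D(g_B(k_-))>k_-$. At the junction $j$ after the first $B$ of $BA^qB$, both $m_j$ and $h_j$ are at least $\beta$. At the middle junction $i$ of a factor $A^{2s}$, both $m_i$ and $h_i$ are at most $g_A^s(k)$. For large $s$ this contradicts Lemma~\ref{lem:stable}(a).
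\end{proof}

\subsection{Proof of Proposition~\ref{prop:extremal}}

\begin{proof}
It suffices to find admissible balanced words $v^n$ of length $n-o(n)$, whose proportion of $A$'s tends to $p$, such that
\begin{equation}\label{eq:goal}
W(w^n)\le e^{o(n)}W(v^n).
\end{equation}
Such words are generic for $\nu_p$, so both claims then follow from Lemma~\ref{lem:generic}.

If $\kappa_A=\kappa_B$, then by \eqref{eq:AB} and \eqref{eq:gain}, exchanging two adjacent inner letters affects neither admissibility nor $W$. We can thus rearrange the inner $n-2$ letters of $w^n$ into a balanced word $v^n$. Lemma~\ref{lem:W}(c) gives \eqref{eq:goal}.

Let $\kappa_A<\kappa_B$. By $p$-regularity we can write $w^n=w'vw''$, where $w'$ and $w''$ have length $o(n)$ and contain each letter at least $N_1$ times. By Lemma~\ref{lem:enter}, condition \eqref{eq:H} holds and $R(w'),L(w'')\le k$. So $(k,v,k)$ is admissible, and (E4) and Lemma~\ref{lem:W}(a) give
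\[
W(w^n)\le e^{o(n)}Z(k,v,k).
\]
Among the rearrangements $v^*$ of $v$ for which $(k,v^*,k)$ is admissible, choose one that maximizes $Z$. This triple is stable. A positive proportion of its letters are $B$, so two of them are within a distance that is bounded in $n$. Lemma~\ref{lem:ends} and Proposition~\ref{prop:balanced} show that
\[
v^*=A^s\,v^nA^{s'},
\]
with $s,s'$ bounded and $v^n$ balanced. Finally $Z(k,v^*,k)\le CW(v^*)\le CW(v^n)$, by (E2) and Lemma~\ref{lem:W}(c). This proves \eqref{eq:goal}.
\end{proof}

\subsection{The strict inequality}

To prove Theorem~\ref{thm:strict}, we improve a typical word by reflections at a positive proportion of its junctions. The maximum in \eqref{eq:T} may be attained at $\gamma=\lambda(\nu)$, where $m_i+h_i$ need not be bounded away from zero. We therefore have to select the junctions.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
For $\nu$-almost every $\omega$, the words $w^n=\omega_1\cdots\omega_n$ are $p$-regular and admissible at $\lambda(\nu)$. So $\lambda(\nu)\ge\lambda_p$ by Proposition~\ref{prop:extremal}. Fix $\gamma\ge\lambda(\nu)$ with $\mu:=\mu_\nu(\gamma)=\gamma T(\nu)>0$. By Kingman's theorem, $\frac1n\ln W(w^n)\to\mu$ almost surely. By \eqref{NC} and Lemma~\ref{lem:enter} we may assume \eqref{eq:H}.

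\begin{claim}\label{cl:many}
There are $\beta,\delta>0$ such that, for large $n$, every admissible word $w$ of length $n$ with $W(w)\ge e^{\mu n/2}$ has at least $\beta n$ junctions with $m_i+h_i\ge\delta$.
\end{claim}

\begin{proof}
Put $\phi_i=W(w_1\cdots w_i)$ and $\psi_i=W(w_{i+1}\cdots w_n)$. For $1\le i\le n-2$ and $X=w_{i+1}$,
\[
\frac{\phi_{i+1}\psi_i}{\phi_i\psi_{i+1}}=\frac{(a_X+m_i)(a_X+h_{i+1})}{b_X^2}
=1+\frac{a_X+h_{i+1}}{b_X^2}(m_i+h_i)\le e^{C(m_i+h_i)} .
\]
The product of the left-hand sides is $\phi_{n-1}\psi_1/(\phi_1\psi_{n-1})\ge cW(w)^2$, by Lemma~\ref{lem:W}(c). Hence $\sum_i(m_i+h_i)\ge cn$. The claim follows because $0<m_i+h_i\le C$.
\end{proof}

\begin{claim}\label{cl:gain}
For each $N$ there is $\eta>0$ with the following property. Let $(m,y,h)$ be admissible, with $y$ rough of length $N$, with $m,h\in\mathcal J$, and with $m_0+h_0\ge\delta$. Then the reversal of some factor of $y$ gives an admissible triple and multiplies $Z$ by at least $1+\eta$.
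\end{claim}

\begin{proof}
Fix $y$. We show that the set of pairs $(m,h)$ in question is compact. At a limit point, $\mathbf H$ is positive semidefinite. Its off-diagonal entries are non-zero, so no non-zero null vector vanishes at junction $0$. The submatrix for junctions $1,\dots,N$ is therefore positive definite, and $h_0$ is continuous at the limit point. The Schur complement $m_0+h_0$ is at least $\delta$ there, so $\mathbf H$ is positive definite.

By Proposition~\ref{prop:balanced}, no triple in this set is stable. The largest ratio of \eqref{eq:gain} to the determinant of \eqref{eq:two} is thus positive on the set. It is also continuous, and there are only finitely many $y$.
\end{proof}

Since $\nu\ne\nu_p$, fact (B2) and ergodicity imply that some unbalanced word almost surely occurs infinitely often. So we can choose $N$ such that $\omega_1\cdots\omega_N$ is rough with probability greater than $1-\beta/5$. Call a junction $i$ of $w^n$ \emph{good} if the window $\omega_{i+1}\cdots\omega_{i+N}$ is rough, and each letter occurs at least $N_1$ times on either side of this window in $w^n$. For a typical $\omega$ and large $n$, at most $\beta n/4$ junctions are not good.

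We now modify $w^n$ successively in $\lfloor\beta n/(8N)\rfloor$ disjoint windows, keeping it admissible and increasing $W$ each time. Before each step, Claim~\ref{cl:many} applies to the current word. At most $\beta n/4$ junctions have a window that meets one already used. So there is a good junction $i$ with $m_i+h_i\ge\delta$ whose window is untouched. The letter counts on either side of this window have not changed, so $m_i,h_{i+N}\in\mathcal J$ by Lemma~\ref{lem:enter}. By Claim~\ref{cl:gain} and (E4), a reflection inside the window keeps the word admissible and multiplies $W$ by at least $1+\eta$.

The resulting words are still $p$-regular. Proposition~\ref{prop:extremal} gives
\[
\gamma T(\nu)+\frac\beta{8N}\ln(1+\eta)\le\mu_p(\gamma)\le\gamma T_p .
\]
Hence $T(\nu)<T_p$. Both laws have the same mean patch length, so $c(\nu)>c_p$.
\end{proof}

\section{Random versus alternating growth rates}\label{sec:iid}

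\subsection{Proof of Theorem~\ref{thm:iid}}

We reduce to two values by a classical comparison of moments, see \cite{KS}.

\begin{proof}
Let $\nu$ be the law of the habitat, and let $\nu'$ be the law obtained when the $\xi_n$ are replaced by independent uniform choices from $\{-\sigma,\sigma\}$. Let $\xi^*=\operatorname{ess\,sup}\xi_1$. From
\[
0\le\E\big[(\xi^*-\xi_1)(\xi_1+\sigma)^2\big]=2\sigma^2(\xi^*-\sigma)-\E\xi_1^3
\]
we get $\xi^*\ge\sigma$. Arbitrarily long stretches of nearly maximal growth rate occur, so
\[
\lambda(\nu)=\bar r+\xi^*\ge\bar r+\sigma=\lambda(\nu').
\]

Fix $\gamma\ge\lambda(\nu)$ and a word with growth rates at most $\bar r+\xi^*$. Give its $i$-th patch the growth rate $\bar r+t$, and write $W(t)$ for the resulting value of $W_\gamma$. The argument for Lemma~\ref{lem:W}(a) shows that $W(t)$ is entire of order at most $1/2$. At a zero $t$ there is a non-trivial Dirichlet solution $\phi$, and
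\[
Q^*(\phi)=(t-\xi^*)\int_{\text{patch }i}|\phi|^2,
\]
where $Q^*$ is the positive definite form that belongs to $t=\xi^*$. So all zeros $t_j$ are real and greater than $\xi^*$. By Hadamard's theorem, $G=-\ln W$ satisfies
\[
G^{(q)}(t)=(q-1)!\sum_j(t_j-t)^{-q}\ge0,\qquad t\le\xi^*,\ q\ge1 .
\]

Let $P(t)=P_0+P_1t+P_2t^2+P_3t^3$ agree with $G$ to first order at $\pm\sigma$. The remainder formula for Hermite interpolation and $G^{(4)}\ge0$ give $G\ge P$ on $(-\infty,\xi^*]$. The coefficient $P_3$ is a third divided difference of $G$, so $P_3\ge0$. Hence
\[
\E G(\xi_1)\ge P_0+P_2\sigma^2+P_3\,\E\xi_1^3\ge\tfrac12\big(G(\sigma)+G(-\sigma)\big).
\]
Replacing the variables $\xi_i$ one at a time, we obtain $\mu_\nu(\gamma)\le\mu_{\nu'}(\gamma)$. Thus $T(\nu)\le T(\nu')$, that is, $c(\nu)\ge c(\nu')$.

The two patches with rates $\bar r\pm\sigma$ satisfy \eqref{SYM} and \eqref{NC}, and $\lambda_{1/2}\ge\bar r>0$. Theorem~\ref{thm:strict} gives $c(\nu')>c_{1/2}$.
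\end{proof}

\subsection{Proof of Proposition~\ref{prop:weak}}

\begin{proof}
Let $\nu$ be the law of the habitat, so that $\lambda(\nu)\ge1$. By Sturm comparison with constant rates, $\mu_\nu(\gamma)/\ell$ is at most $\sqrt{\gamma-1+C\sigma}$. For $\gamma>1+C\sigma$ it is at least $\sqrt{\gamma-1-C\sigma}$. So every maximizer in \eqref{eq:T} tends to $2$ as $\sigma\to0$.

Let $\gamma$ be near $2$ and $k=\sqrt{\gamma-1}$. Write $r(x)=1+\sigma\xi(x)$ and $\phi(x)=W_\gamma(0,x)$. The function $y=\phi'/\phi-k$ solves
\[
y'=-2ky-\sigma\xi-y^2 .
\]
For large $x$ we have $|y|\le C\sigma$, and therefore
\[
y(x)=-\sigma\int_0^xe^{-2ks}\xi(x-s)\dd s+O(\sigma^2).
\]
Denote spatial averages by $\langle\cdot\rangle$. Almost surely $\langle\xi\rangle=0$ and $\langle\xi(\cdot)\xi(\cdot+s)\rangle=\Gamma(s)$. Averaging the equation gives $2k\langle y\rangle=-\langle y^2\rangle$. Hence, uniformly for $\gamma$ near $2$,
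\[
\frac{\mu_\nu(\gamma)}\ell=k+\langle y\rangle=k-\frac{\sigma^2}{4k^2}\int_0^\infty\Gamma(s)e^{-2ks}\dd s+O(\sigma^3).
\]
The function $k/(1+k^2)$ has its maximum $1/2$ at $k=1$. So $T(\nu)/\ell=\frac12-\frac14\alpha\sigma^2+o(\sigma^2)$, which is the expansion.

In the i.i.d.\ case, $\Gamma(s)=(1-s/\ell)_+$. For alternating signs, $\Gamma(s)=1-2s/\ell$ on $[0,\ell]$ and $\Gamma(s+\ell)=-\Gamma(s)$. Integration gives the two formulas.
\end{proof}

\appendix

\section{Appendix: Proofs of the auxiliary estimates}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
With $q=d\phi'$, the equation reads $\phi'=q/d$, $q'=(\gamma-r)\phi$. The entry $W$ is the final value of $\phi$ when $(\phi,q)$ starts at $(0,1)$.

(a) Gronwall's inequality for $|\phi|+|q|/(1+\sqrt{|\gamma|})$ gives the bound. So $W_\gamma$ is entire of order at most $1/2$. Its zeros are the Dirichlet eigenvalues and are simple. Hadamard's theorem gives \eqref{eq:had}.

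(b) Here $\phi$ and $q$ are increasing, and $(\phi+q)'\ge c(\phi+q)$. Moreover $\phi(x+\ell_0)\ge c(\phi+q)(x)$.

(c) The identity is matrix multiplication. The sum $R(x,y)+L(y,z)$ is the minimum of $Q(\phi)$ over $\phi\in H_0^1(x,z)$ with $\phi(y)=1$. A tent function gives the upper bound. For the lower bound, combine
\[
Q(\phi)\ge(\gamma-\lambda(x,z))\|\phi\|_2^2,\qquad
Q(\phi)\ge c\|\phi'\|_2^2-C\|\phi\|_2^2,\qquad
\phi(y)^2\le\|\phi\|_2^2+\|\phi'\|_2^2 .
\]

(d) As a function of $y$, the right-hand side solves $\mathcal L\phi=\gamma\phi$ with boundary values $1$ and $0$. The claim is its Feynman--Kac representation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
At most $8/\delta^2$ summands have mean at least $\delta^2s/8$. Each of them differs from its mean by a relative error of at most $\delta/2$ with probability at least $\delta/5$. The sum of the others has variance at most $\delta^2s^2/8$. By Chebyshev's inequality, it is within $\delta s/2$ of its mean with probability at least $1/2$. By independence we can take $c_\delta=\frac12(\delta/5)^{8/\delta^2}$.
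\end{proof}

\section{Appendix: The role of the assumptions}\label{app:sharp}

\emph{Symmetry.} Let $d\equiv1$, and let $+$ and $-$ denote unit patches with growth rates $1\pm\sigma$, where $\sigma$ is small. Take $A=({+}{-})$ and $B=({-}{+})$, which violate \eqref{SYM}. Let $c_{\rm alt}$ be the speed of ${+}{-}{+}{-}\cdots$.

The habitat $ABAB\cdots$ has period ${+}{-}{-}{+}$. By Theorem~\ref{thm:strict} for the letters $\pm$, its speed exceeds $c_{\rm alt}$. On the other hand, the value of $\gamma$ that determines $c_{\rm alt}$ is close to $2$, hence above $\sup r$. At this $\gamma$, Lemma~\ref{lem:W}(c) shows that the growth rate of $W$ per unit length for the period $A^NB^N$ converges, as $N\to\infty$, to that of ${+}{-}{+}{-}\cdots$. The upper limit of the speeds is therefore at most $c_{\rm alt}$. So for large $N$ the period $A^NB^N$ is slower than the Sturmian period $AB$.

\medskip\noindent\emph{Skewness.} In the setting of Theorem~\ref{thm:iid}, fix $\gamma>\sup r$. Then Lemma~\ref{lem:W}(c) holds with constants independent of $\ell\ge1$. Hence $\mu_\nu(\gamma)/\ell\to\E\sqrt{\gamma-r}$ as $\ell\to\infty$, for the i.i.d.\ and for the alternating habitat. In both cases $\lambda(\nu)\to\sup r$. By monotonicity in $\gamma$, the speed converges to
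\[
\min_{\gamma\ge\sup r}\frac\gamma{\E\sqrt{\gamma-r}} .
\]
Take $\bar r=1$, and let $\xi_1$ equal $-1$ with probability $q$ and $q/(1-q)$ otherwise. Then $\sigma^2=q/(1-q)$, and $\E\xi_1^3<0$ for $q<1/2$. As $q\to0$, the limiting speed is $2+(3-2\sqrt2)q+o(q)$ for the i.i.d.\ habitat and $2+q/4+o(q)$ for the alternating one. Since $3-2\sqrt2<1/4$, the i.i.d.\ habitat is the slower one when $q$ is small and $\ell$ is large.

\end{document}
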